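\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\prof}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the profinite rigidity of lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E18, 20E22}
\keywords{Profinite rigidity, lamplighter groups, dense subgroups.}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of Blachar's theorem that $(\Z/p\Z)^n\wr\Z$ is profinitely rigid for every prime $p$ and every $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

A residually finite group $\Gamma$ is a dense subgroup of its profinite completion $\prof{\Gamma}$, and it is natural to ask when it can be recovered from this compact group. A finitely generated residually finite group is \textbf{profinitely rigid} if, up to isomorphism, no other such group has the same profinite completion.

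Dixon, Formanek, Poland and Ribes \cite{DFPR} proved that two finitely generated groups have topologically isomorphic completions exactly when they have the same finite quotients. Thus a profinitely rigid group is one that can be recognized from its finite quotients. By the work of Nikolov and Segal \cite{NS}, it does not matter whether isomorphisms between the completions are required to be continuous. (In our case this can be seen directly; see Remark~\ref{rem:abstract}.)\medskip

Known examples of profinitely rigid groups include certain Kleinian groups, by Bridson, McReynolds, Reid and Spitler \cite{BMRS}, and the solvable Baumslag--Solitar groups and free metabelian groups, by Wykowski \cite{W1,W2}. On the other hand, Pickel \cite{Pi} constructed infinitely many non-isomorphic finitely generated metabelian groups sharing their finite quotients. More background can be found in \cite{Re}.\medskip

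This paper concerns the lamplighter groups $\LL_{n,p}=(\Z/p\Z)^n\wr\Z$. Grigorchuk and Kravchenko \cite{GK} described their subgroups and completions, and Blachar \cite{Bl} established their rigidity. Nikolov and Wykowski \cite{NW} later treated the torsion-free groups $\Z^n\wr\Z$. We give a new proof of Blachar's result:

\begin{thm}[Blachar]\label{thm:main}
  Let $p$ be a prime and let $n\ge1$. Every finitely generated residually finite group $\Gamma$ with $\prof{\Gamma}\cong\prof{\LL_{n,p}}$ is isomorphic to $\LL_{n,p}$.
\end{thm}

The proof takes place inside $\prof{\LL_{n,p}}=B\rtimes\prof{\Z}$, where $B$ is the closure of the group of lamp configurations. Putting $N=\Gamma\cap B$ gives $\Gamma=N\rtimes\Z$. The main point is that every nonzero element of $B$ has infinitely many conjugates. It follows that $N$ is a torsion-free, hence free, $\FF_p[x^{\pm1}]$-module. So $\Gamma$ is itself a lamplighter group $\LL_{r,p}$, and counting homomorphisms to $\Z/p\Z$ gives $r=n$.

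The plan of splitting over $\Z$ and using that $\FF_p[x^{\pm1}]$ is a principal ideal domain is Blachar's. In \cite{Bl} it is applied to an auxiliary quotient of $\Gamma$, whose module may a priori have torsion. The rank of that module is bounded from below by analyzing maps onto finite wreath products and estimating dimensions. This yields an epimorphism $\Gamma\to\LL_{n,p}$, which is injective by a Hopf-type theorem from \cite{DFPR}. Our argument needs no auxiliary quotient, rank estimate or Hopf-type theorem, and it does not use the rigidity theory for modules of \cite{W1,NW}. The computation that replaces these steps, Lemma~\ref{lem:conj}, is the familiar one showing that the Haar distribution is not a $p$-adic measure (see \cite[Chapter~II]{Ko}). It is closely related to the torsion-freeness of completed rings recorded in \cite[Section~2.2]{W1}.

\section{\texorpdfstring{The groups $\LL_{n,p}$ and their completions}{The groups L(n,p) and their completions}}

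Fix a prime $p$ and write $R=\FF_p[x^{\pm1}]$. In this section we allow $n=0$, so that $\LL_{0,p}=\Z$.

An element of $\LL_{n,p}$ is a pair $(c,k)$, consisting of a finitely supported \textbf{configuration} $c\colon\Z\to\FF_p^n$ and an integer $k$; the group $\Z$ acts on configurations by shifts. Identifying $c$ with $\sum_i c(i)x^i$, we get
\begin{equation}\label{eq:model}
  \LL_{n,p}=R^n\rtimes\Z,
\end{equation}
where $k\in\Z$ acts as multiplication by $x^k$.

A configuration is conjugate to its shifts, so every homomorphism from $\LL_{n,p}$ to an abelian group factors through the epimorphism $(c,k)\mapsto(\sum_i c(i),k)$ onto $\FF_p^n\times\Z$. Hence, for a prime $q$,
\begin{equation}\label{eq:count}
  |\Hom(\LL_{n,p},\Z/q\Z)|=
  \begin{cases}
    p^{n+1} & \text{if } q=p,\\
    q & \text{if } q\ne p.
  \end{cases}
\end{equation}

Next we recall the completion of $\LL_{n,p}$ (cf.\ \cite{GK,Bl}). For $m\ge1$, let $B_m$ be the group of functions $\Z/m\Z\to\FF_p^n$. Summing $c$ over each residue class and reducing $k$ modulo $m$ defines an epimorphism $\LL_{n,p}\to B_m\rtimes\Z/m\Z$ with kernel
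\[
  H_m=(x^m-1)R^n\rtimes m\Z.
\]
A normal subgroup of index $m$ contains $(0,m)$ and all the commutators $[(0,m),(c,0)]=((x^m-1)c,0)$, so it contains $H_m$. Therefore
\[
  \prof{\LL_{n,p}}=\varprojlim_m\,(B_m\rtimes\Z/m\Z)=B\rtimes\prof{\Z},
  \qquad B=\varprojlim_m B_m,
\]
where the integers $m$ are ordered by divisibility. The group $B$ is an $\FF_p$-vector space. Its elements are the sequences $b=(b_m)_{m\ge1}$, with $b_m\in B_m$, satisfying
\begin{equation}\label{eq:compat}
  b_m(i)=\sum_{j=0}^{e-1}b_{em}(i+jm)
  \qquad\text{for all } m,e\ge1 \text{ and } i\in\Z,
\end{equation}
and $\Z\le\prof{\Z}$ acts on $B$ by shifting each $b_m$.

\begin{lem}\label{lem:conj}
  Let $\Gamma$ be a dense subgroup of $\prof{\LL_{n,p}}$. If $b\in B$ has only finitely many $\Gamma$-conjugates, then $b=0$.
\end{lem}

\begin{proof}
  The set of $\Gamma$-conjugates of $b$ is finite, hence closed, so by density it is the whole conjugacy class of $b$ in $\prof{\LL_{n,p}}$. In particular, $b$ is fixed by the shift by some integer $k\ge1$. If $m$ is a multiple of $k$, then \eqref{eq:compat} gives
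  \[
    b_m(i)=\sum_{j=0}^{p-1}b_{pm}(i+jm)=p\cdot b_{pm}(i)=0
  \]
  for all $i$. The multiples of $k$ are cofinal, so $b=0$.
\end{proof}

\section{Proof of the main theorem}

Let $\Gamma$ be as in Theorem~\ref{thm:main}. We identify the topological groups $\prof{\Gamma}$ and $\prof{\LL_{n,p}}$, so that $\Gamma$ becomes a dense subgroup of $B\rtimes\prof{\Z}$. Homomorphisms from a group to a finite group correspond bijectively to continuous homomorphisms from its completion. Thus
\begin{equation}\label{eq:same}
  |\Hom(\Gamma,\Z/q\Z)|=|\Hom(\LL_{n,p},\Z/q\Z)|
  \qquad\text{for every prime } q.
\end{equation}

\subsection{A semidirect product decomposition}

Let $N=\Gamma\cap B$, the kernel of the projection $\Gamma\to\prof{\Z}$.

\begin{prop}\label{prop:split}
  There is an element $t\in\Gamma$ of infinite order such that $\Gamma=N\rtimes\langle t\rangle$.
\end{prop}

\begin{proof}
  The quotient $\Gamma/N$ is a finitely generated dense subgroup of the torsion-free abelian group $\prof{\Z}$, so $\Gamma/N\cong\Z^d$ with $d\ge1$. For a prime $q\ne p$, equations \eqref{eq:count} and \eqref{eq:same} give $q^d\le|\Hom(\Gamma,\Z/q\Z)|=q$. Hence $d=1$, and we take $t$ to be any lift of a generator of $\Gamma/N$.
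\end{proof}

\subsection{\texorpdfstring{The module structure of $N$}{The module structure of N}}

As a subgroup of $B$, the group $N$ is an $\FF_p$-vector space. We make it an $R$-module by letting $x$ act as conjugation by $t$. We use two standard facts about $R$: the quotient $R/fR$ is finite for every $f\ne0$; and, since $R$ is a principal ideal domain, every finitely generated torsion-free $R$-module is free.

\begin{prop}\label{prop:free}
  The $R$-module $N$ is isomorphic to $R^r$ for some integer $r\ge0$.
\end{prop}

\begin{proof}
  Choose generators $a_1t^{k_1},\dots,a_st^{k_s}$ of $\Gamma$, with $a_i\in N$, and put $M=\sum_i Ra_i$. The subgroup $M\rtimes\langle t\rangle$ contains these generators, so $M=N$. Thus $N$ is finitely generated.

  Suppose that $fa=0$, where $a\in N$ and $0\ne f\in R$. Then $Ra$ is a quotient of $R/fR$, so it is finite. The $\Gamma$-conjugates of $a$ are the elements $x^ka\in Ra$ with $k\in\Z$, and so $a=0$ by Lemma~\ref{lem:conj}. Thus $N$ is torsion-free, and therefore free.
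\end{proof}

\subsection{\texorpdfstring{End of the proof of Theorem~\ref{thm:main}}{End of the proof}}

By Propositions~\ref{prop:split} and~\ref{prop:free} and by \eqref{eq:model},
\[
  \Gamma\cong R^r\rtimes\Z=\LL_{r,p}.
\]
Taking $q=p$ in \eqref{eq:count} and \eqref{eq:same} gives $p^{r+1}=p^{n+1}$. Hence $r=n$ and $\Gamma\cong\LL_{n,p}$.\qed

\begin{rem}\label{rem:abstract}
  The theorem holds for abstract isomorphisms of the completions without appeal to \cite{NS}. Indeed, any normal subgroup of finite index $m$ in $\prof{\LL_{n,p}}$ contains the compact set $\{[g^m,h]\,u^m : g,h,u\in\prof{\LL_{n,p}}\}$. This set contains $H_m$, and hence the closure of $H_m$, which is an open subgroup. So all normal subgroups of finite index are open. Every isomorphism $\prof{\LL_{n,p}}\to\prof{\Gamma}$ is therefore continuous, and by compactness a homeomorphism.
\end{rem}

\end{document}
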